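\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\title{Kinetically constrained models that freeze inside their ergodic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\begin{small}
\textbf{Abstract.}
A kinetically constrained model (KCM) on $\Z^d$ is conjectured to reach equilibrium after any
quench between two densities of its ergodic phase. We show that the corresponding statement is
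false on a large class of Cayley graphs, which contains the free groups and some amenable groups.
For any two densities of zeroes $0<q<q_0<1$, we construct a finite, translation invariant update
family whose KCM has a positive spectral gap at all densities in a neighborhood of $[q,q_0]$, but
in which most sites are never updated after a quench from $q_0$ to $q$. The case of $\Z^d$ itself
is not settled here.

\medskip

\textbf{2020 Mathematics subject classification}: Primary 60K35, Secondary 82C22.

\textbf{Key words.} Kinetically constrained models, bootstrap percolation, convergence to
equilibrium, glass transition.
\end{small}
\end{minipage}
\end{center}

\section{Introduction}

This article is about the following question. Each vertex (or \emph{site}) of a homogeneous graph
is in state 0 or 1. At rate one, a site checks whether its surroundings contain one of finitely
many prescribed patterns of zeroes. If they do, its state is resampled, and becomes 0 with
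probability $q$. Such a process is called a kinetically constrained model (KCM). It is reversible
with respect to the product measure $\mu_q$ with density $q$ of zeroes. Start it from $\mu_{q_0}$
with $q_0\neq q$, an operation known as a \emph{quench}. If the stationary process is ergodic at
both densities, does the law at time $t$ converge to $\mu_q$?

KCM were designed as models of the glass transition \cite{RS}, and a quench is how a glass is
made, so this is one of the first questions one would like to answer about them. The stationary
process is now well understood. Its ergodicity threshold $q_c$ is the critical probability of the
associated bootstrap percolation \cite{CMRT}. In two dimensions the divergence of its time scales
as $q\to0$ has been classified (see \cite{HT}), thanks in particular to the analysis of legal
paths made by Mar\^ech\'e \cite{M} for general constraints.

Much less is known about quenches. Conjecture 7.29 of the monograph of Hartarsky and Toninelli
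\cite{HT} states that on $\Z^d$ the answer is positive for every choice of constraints and all
$q,q_0>q_c$. Convergence is known for the East model \cite{CMST,M2}, for the one spin facilitated
model when $q$ is above an explicit threshold \cite{BCMRT}, and for arbitrary constraints when $q$
is close to 1 and the spectral gap at $q_0$ is positive \cite{HFT}. Recent progress for special
classes of constraints can be found in \cite{Ch,MST}. KCM have also been studied on trees
\cite{CMST,MT13}, where convergence is known to be able to fail when $q<q_c$ (see
\cite[section 7.5]{HT}). That is the earlier result closest to ours, but there the equilibrium
measure is itself not ergodic.

We prove (theorem \ref{thm_main}) that the answer can be negative in the interior of the ergodic
phase. For any $0<q<q_0<1$ we construct a KCM, with monotone, translation invariant constraints of
finite range, that has a positive spectral gap at $q$, at $q_0$ and at all densities in between,
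and that nevertheless freezes for ever when it is quenched from $q_0$ to $q$. The model lives on a
group, which may be any group containing a free group of rank two, or an amenable group such as
the wreath product $\Z\wr\Z$. To our knowledge this is the first homogeneous KCM, on any graph,
shown not to converge after a quench between two ergodic product measures. We stress that we do not
disprove the conjecture on $\Z^d$, since our groups have exponential growth. What the theorem
shows is that a proof of the conjecture cannot rest only on reversibility, monotonicity of the
constraints, translation invariance, the spectral gap and amenability.

The proof combines two observations. The first is that a monotone KCM can overshoot: the excess
zeroes of $\mu_{q_0}$ can be spent to make some pattern of zeroes \emph{rarer} than it is under
$\mu_q$. The principle is that of algorithmic cooling \cite{SV}. If the rule that makes the model
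ergodic needs this pattern to be frequent, the overshoot turns that rule off. The second
observation is that a KCM cannot reach, in finite time, a configuration from which it is unable to
return, because legal paths can be run backwards. This fact is also the starting point of the key
lemma of \cite{M}. We arrange that any substantial further activity would lead to such a
configuration, so that this activity never takes place. The system is thus trapped at the edge of
being blocked, in a way reminiscent of the threshold states of mean-field spin glasses \cite{CK}.

We first give the notations and state the result. We then construct the update family, study the
quench, and finally prove that the spectral gap is positive.

\section{Notations and result}

Let $G$ be a countable group with identity $e$. An \emph{update family} $\U$ is a finite collection
of finite nonempty subsets of $G\setminus\{e\}$. For $x\in G$ and $\eta\in\{0,1\}^G$, the
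\emph{constraint} $c_x(\eta)$ equals 1 if $\eta$ vanishes on $xX$ for some $X\in\U$, and 0
otherwise. For $G=\Z^d$ this is the usual definition. We call a function of $\eta$ \emph{monotone}
if it does not decrease when a one is replaced by a zero. A $\{0,1\}$-valued function is the
constraint $c_e$ of an update family as soon as it is monotone, depends on finitely many sites,
all different from $e$, and vanishes on the configuration without zeroes.

To define the KCM with parameter $q$, give each site an independent Poisson clock of rate one,
and attach to each ring an independent coin, equal to 0 with probability $q$ and to 1 otherwise. A
ring at $x$ is \emph{legal} if $c_x=1$ at that time. In that case $x$ is \emph{updated}: it takes
the value of the coin. We write $\eta(t)$ for the configuration at time $t$.

One step of \emph{bootstrap percolation} puts at zero all the sites whose constraint is satisfied.
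The limit of these steps started from $\eta$ is denoted by $[\eta]$.

\begin{definition}
The family $\U$ has a \emph{positive spectral gap at $q$} if there is $C<\infty$ such that every
function $f$ of finitely many sites satisfies
\[
 \Var_{\mu_q}(f)\leq C\sum_{x\in G}\mu_q\big(c_x\Var_x(f)\big),
\]
where $\Var_x$ is the variance with respect to $\eta_x$ alone.
\end{definition}

In that case the stationary process is ergodic and its correlations decay exponentially fast in
time. The groups to which our result applies are the following.

\begin{definition}\label{def_split}
We say that $G$ is \emph{splitting} if it contains an infinite cyclic subgroup $A=\langle a\rangle$
with the following property. For every $K\geq2$ there are $b_1,\dots,b_K\in G$ such that, if $S$
denotes the monoid generated by $A$ and $b_1,\dots,b_K$, the \emph{cones}
$C_i=Ab_iS$, $1\leq i\leq K$, are pairwise disjoint.
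\end{definition}

A group containing a splitting group is splitting. The next lemma is proven in the appendix.

\begin{lemma}\label{lem_groups}
The free group of rank two and the wreath product $\Z\wr\Z$ are splitting. So is $\Gamma\times\Z$,
for any countable group $\Gamma$ containing a free semigroup on two generators.
\end{lemma}

We can now state our result.

\begin{theorem}\label{thm_main}
Let $G$ be a splitting group, let $0<q<q_0<1$ and let $\varepsilon>0$. There exist an update family
$\U$ on $G$ and $q_-\in(0,q)$ such that:
\begin{itemize}
\item[(i)] $\U$ has a positive spectral gap at every $q'\in[q_-,1)$;
\item[(ii)] in the KCM with parameter $q$ started from $\mu_{q_0}$, each site has probability at
least $1-\varepsilon$ of never being updated.
\end{itemize}
\end{theorem}

By (ii), the density of zeroes is at least $q_0-\varepsilon$ at all times. If $\varepsilon<q_0-q$,
the process therefore does not converge to $\mu_q$, even along a subsequence or on time average.

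\begin{remark}
The group $\Z\wr\Z$ is solvable, hence amenable. More generally, Rosenblatt \cite{R} proved that a
finitely generated solvable group $\Gamma$ either is virtually nilpotent or contains a free
semigroup on two generators. In the second case the theorem applies to the amenable group
$\Gamma\times\Z$.
\end{remark}

\section{The update family}\label{sec_family}

From now on $G$, $q$, $q_0$ and $\varepsilon$ are fixed.

\subsection*{A finite KCM that overshoots}

Let $V=\{s,p\}\sqcup F$, where $F$ is a finite set, and let $H$ be the event that $F$ contains at
least $(q+q_0)|F|/2$ zeroes. We call \emph{pump} the Markov chain on $\{0,1\}^V$ that evolves as a
KCM with parameter $q$, with the following monotone constraints:
\begin{itemize}
\item $s$ and the sites of $F$ can be updated when $\eta_p=0$;
\item $p$ can be updated when $\eta_s=0$ and $H$ holds.
\end{itemize}

\begin{lemma}\label{lem_pump}
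If $|F|$ is large enough, there are $q_1\in(0,q)$ and $T>0$ such that the pump started from
$\mu_{q_0}$ satisfies $\P(\eta_s(t)=0)\leq q_1$ for all $t\geq T$.
\end{lemma}

\begin{proof}
Let $\mathcal C=\{\eta_p=0\}\cup(\{\eta_s=0\}\cap H)$. Outside $\mathcal C$ no update is possible.
The chain cannot leave $\mathcal C$, and it is irreducible on $\mathcal C$, because it is reversible
and from any configuration of $\mathcal C$ all the sites can be put at zero. Consequently,
\[
 \lim_{t\to\infty}\P(\eta_s(t)=0)=\mu_{q_0}(\mathcal C)\,\mu_q(\eta_s=0\,|\,\mathcal C)
 +\mu_{q_0}(\{\eta_s=0\}\setminus\mathcal C).
\]
When $|F|\to\infty$ we have $\mu_{q_0}(H)\to1$ and $\mu_q(H)\to0$, so the right-hand side tends to
$(1-(1-q_0)^2)q$, which is smaller than $q$.
\end{proof}

\subsection*{Parameters}

We fix such $F$, $q_1$ and $T$, and an integer $\lambda\geq1$ with $(q_1/q)^\lambda\leq q/2$. We set
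\[
 h(t)=q+(q_0-q)e^{-t},
\]
which is the probability that an unconstrained site is at zero at time $t$. We fix
$\delta\in(0,1/2)$ so small that the time $t_*=T+2-\delta$ satisfies
\begin{equation}\label{eq_delta}
 h(t_*)+2\delta<h(T+1).
\end{equation}
All these quantities depend only on $q$ and $q_0$.

The family depends on two more integers: $m$, which will be large, and $k$, which will be large
depending on $m$. We set
\[
 n=m^2,\qquad L=\lambda m,\qquad N=L|V|,\qquad K=m+n+k,
\]
and we take $a,b_1,\dots,b_K$ as in definition \ref{def_split}. Note that $AC_iS=C_i$. It follows
that $A$ meets no cone: otherwise some $C_i$ would contain $e$, and hence all the $b_j$.

To each $x\in G$ we associate three sets,
\[
 M_x=\{xb_1,\dots,xb_m\},\qquad M'_x=\{xb_{m+1},\dots,xb_{m+n}\},\qquad
 M''_x=\{xb_1,xb_1^2,\dots,xb_1^n\}.
\]
We also fix a bijection $\iota:\{1,\dots,L\}\times V\to\{2,4,\dots,2^N\}$ and write
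$x_{j,v}=xa^{\iota(j,v)}$. The $N$ sites $x_{j,v}$ form the \emph{frame} of $x$, which we regard as
$L$ copies of $V$ indexed by $j$. Each site belongs to $N$ frames. Since a nonzero integer is a
difference of two powers of 2 in at most one way, the frames of two distinct sites have at most
one site in common.

We define two patterns,
\[
 \varphi_x(\eta)=\one\{\eta=0\text{ on }M'_x\cup\{x\}\},\qquad
 \psi_x(\eta)=\one\{\eta=0\text{ on }M_x\cup\{x_{1,s},\dots,x_{L,s}\}\},
\]
their frequencies as seen from $x$,
\[
 \Phi_x=\frac1k\sum_{i=m+n+1}^{K}\varphi_{xb_i},\qquad
 \Psi_x=\frac1k\sum_{i=m+n+1}^{K}\psi_{xb_i},
\]
and three thresholds,
\[
 \theta_1=q_0^n\,h(T+1),\qquad \theta_2=q_0^n\,h(T+2),\qquad \theta_3=q^{m+L}/2 .
\]

\subsection*{The rules}

The constraint of a site is satisfied if and only if one of the following rules applies to it.
\begin{itemize}
\item[(R1)] The site $x_{j,v}$ can be updated if $M_x$ contains at most $\sqrt m$ ones,
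$\Phi_x\geq\theta_1$, and the pump constraint of $v$ is satisfied in the $j$-th copy of $V$ in the
frame of $x$.
\item[(R2)] The site $x$ can be updated if $\eta=0$ on $M'_x$ and $\Phi_x\geq\theta_2$.
\item[(R3)] The site $x$ can be updated if $\eta=0$ on $M''_x$ and $\Psi_x\geq\theta_3$.
\end{itemize}
These conditions are monotone and invariant under left multiplication, they require some zeroes,
and they do not involve the site to be updated. Hence they define an update family $\U$.

The rules play the following roles. In equilibrium $\Psi_x$ is typically above $\theta_3$, so (R3)
acts as a slow East model and provides the spectral gap. After the quench, (R1) runs the pumps,
which bring $\Psi_x$ below $\theta_3$ before (R3) has had any noticeable effect. Meanwhile (R2) acts
as a timer. It makes $\Phi_x$ decrease like $q_0^nh(t)$, which turns (R1) off at time $T+1$ and
(R2) itself at time $T+2$. In a positive fraction of the sites these typical behaviors fail, and
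the point is to show that this fraction does not grow, even in infinite time.

\section{The quench}\label{sec_quench}

In this section we prove part (ii) of theorem \ref{thm_main}. The symbols $\P$ and $\E$ refer to
the KCM with parameter $q$ started from $\mu_{q_0}$, and we write $\varphi_x(t)$ for
$\varphi_x(\eta(t))$, and similarly for the other functions. We use the following conventions.
\begin{itemize}
\item $c$ denotes a positive constant depending only on $q$ and $q_0$, whose value may change.
\item The constant in $O(1/k)$ may depend on $m$, but not on $k$ or on time.
\item $o(1)$ denotes a quantity that tends to 0, uniformly in time, when first $k\to\infty$ and then
$m\to\infty$ (the first limit being an upper limit of its absolute value).
\end{itemize}
All statements are made for $m$ large enough and $k$ large enough depending on $m$.

The constraint $c_x$ depends only on sites of $xS$. Since $C_iS=C_i$, the trajectory of the process
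in $C_i$ is a function of the initial states, clocks and coins in $C_i$. Therefore \emph{the
trajectories in the different cones are independent, and they are independent of the initial
states, clocks and coins in $A$}. In particular, let $Y$ be a $[0,1]$-valued function of the
trajectory in $S$, and let $Y_i$ be the same function of the trajectory in $b_iS$. The $Y_i$ are
independent copies of $Y$, so by Chebyshev's inequality, for any $r>0$,
\begin{equation}\label{eq_lln}
 \P\bigg(\Big|\frac1k\sum_{i=m+n+1}^{K}Y_i-\E Y\Big|\geq r\bigg)\leq\frac1{kr^2}.
\end{equation}

We begin with a crude bound on what can happen before time $t_*$. Call a site \emph{active} if it
is initially at zero or if its clock rings before $t_*$. Sites are active independently, with a
probability $\rho<1$ that depends only on $q$ and $q_0$, and only active sites can be at zero during
$[0,t_*]$. Call the frame of $x$ \emph{primed} if at most $\sqrt m$ sites of $M_x$ are not active.
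This has probability at most $e^{-cm}$. Before $t_*$, (R1) can only be used in primed frames, and
(R2) or (R3) can be used at $x$ only if $M'_x$, respectively $M''_x$, is entirely active. Hence
\begin{equation}\label{eq_gamma}
 \gamma:=\P(e\text{ is updated during }[0,t_*])\leq Ne^{-cm}+2\rho^n\leq e^{-cm}.
\end{equation}

To follow the process afterwards, let
\[
 \tau(t)=\int_0^t\one\{\Phi_e(u)\geq\theta_2\}\,du,
\]
and for $t\geq t_*$ define
\begin{align*}
 \alpha(t)&=\P\big(\Phi_e(u)\geq\theta_1\text{ or }\Psi_e(u)\geq\theta_3
 \text{ for some }u\in[t_*,t]\big),\\
 \beta(t)&=\P\big(e\text{ is updated during }(t_*,t]\big),\\
 \chi(t)&=\P\big(\text{the clock of $e$ rings at some $u\in(t_*,t]$ with }\Phi_e(u)\geq\theta_2\big)
 =1-\E\, e^{-(\tau(t)-\tau(t_*))}.
\end{align*}
Since $e$ lies in $N$ frames,
\begin{equation}\label{eq_late}
 \P\big(\text{(R1) or (R3) applies to $e$ at some time in }[t_*,t]\big)\leq(N+1)\alpha(t).
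\end{equation}
We call a time $t$ \emph{good} if $t\leq t_*$, or if $t>t_*$, $\alpha(t)\leq k^{-1/2}$ and
$\beta(t)\leq3q_0^n$. Finally, let $B_t$ be the event that all the sites of $M'_e$ are at zero
throughout $[0,t]$, and let $B_t^+\supset B_t$ be the event that each of them is at zero at some
time in $[0,t]$.

We need three lemmas. The first one says that the timer works.

\begin{lemma}\label{lem_timer}
At any good time $t$, both $\P(B_t)$ and $\P(B_t^+)$ are equal to $q_0^n(1+o(1))$, and
\[
 \E\varphi_e(t)=q_0^n\big(\E h(\tau(t))+o(1)\big).
\]
\end{lemma}

The second one describes the process at time $t_*$.

\begin{lemma}\label{lem_early}
We have $\E(t_*-\tau(t_*))=O(1/k)$, $\E\varphi_e(t_*)=q_0^n(h(t_*)+o(1))$ and
$\E\psi_e(t_*)\leq\theta_3/4$.
\end{lemma}

The third one says that the timer cannot run noticeably past the level $\theta_2$.

\begin{lemma}\label{lem_wall}
There is no time $t$ at which both $\E\varphi_e(t)\leq q_0^n\,h(T+2+\delta/2)$ and
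$\E\psi_e(t)\leq\theta_3/2$.
\end{lemma}

We deduce the theorem from these lemmas, and prove them afterwards.

\begin{proof}[Proof of theorem \ref{thm_main}(ii)]
We will show that for all $t\geq t_*$,
\begin{equation}\label{eq_boot}
 \alpha(t)<k^{-1/2},\qquad \beta(t)<3q_0^n,\qquad \chi(t)<2\delta .
\end{equation}
This is enough, since by \eqref{eq_gamma} the probability that $e$ is ever updated is then at most
$\gamma+3q_0^n\leq\varepsilon$.

The three functions are continuous, because the events defining them at times $t$ and $t'$ can
differ only if one of a fixed finite set of clocks rings between $t$ and $t'$. Moreover,
$\beta(t_*)=\chi(t_*)=0$, and $\alpha(t_*)=O(1/k)$ by lemma \ref{lem_early}, \eqref{eq_delta} and
\eqref{eq_lln}. Thus if \eqref{eq_boot} fails, there is a time $t>t_*$ at which the three
inequalities hold in the weak sense and one of them is an equality. This time $t$ is good. We rule
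out the three equalities in turn.

\emph{The function $\beta$.}
Rule (R2) can apply to $e$ before time $t$ only on $B_t^+$. By \eqref{eq_late} and lemma
\ref{lem_timer},
\[
 \beta(t)\leq(N+1)k^{-1/2}+\P(B_t^+)=q_0^n(1+o(1))<3q_0^n .
\]

\emph{The function $\alpha$.}
Let $\bar\varphi$ and $\bar\psi$ be the maxima of $\varphi_e(u)$ and $\psi_e(u)$ over $u\in[t_*,t]$.
The pattern $\psi_e$ involves $m+L$ sites, so lemma \ref{lem_early} gives
\begin{equation}\label{eq_psibar}
 \E\bar\psi\leq\theta_3/4+3(m+L)q_0^n\leq\theta_3/2,
\end{equation}
where we used that $n=m^2$ while $\theta_3$ is only exponentially small in $m$.

Next, $\bar\varphi$ can exceed $\varphi_e(t_*)$ only in three cases. The first is that
$B_t^+\setminus B_t$ occurs. The second is that the event in \eqref{eq_late} occurs. The third is
that both $B_t$ and the event defining $\chi(t)$ occur. These last two events are independent:
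$B_t$ depends on the cones $C_i$ with $m<i\leq m+n$, and the other one on the cones with $i>m+n$ and
on the clock of $e$. Therefore, by lemmas \ref{lem_timer} and \ref{lem_early} and by
\eqref{eq_delta},
\[
 \E\bar\varphi\leq q_0^n\big(h(t_*)+2\delta+o(1)\big)\leq\theta_1-cq_0^n .
\]
The maximum over time of an average is at most the average of the maxima. Hence \eqref{eq_lln},
applied to $Y=\bar\varphi$ and to $Y=\bar\psi$, yields $\alpha(t)=O(1/k)<k^{-1/2}$.

\emph{The function $\chi$.}
Suppose that $\chi(t)=2\delta$. By the first statement of lemma \ref{lem_early},
\[
 \E\, e^{-\tau(t)}=e^{-t_*}(1-2\delta)+O(1/k)\leq e^{-(T+2+\delta)}+O(1/k).
\]
Lemma \ref{lem_timer} then gives
$\E\varphi_e(t)\leq q_0^n(h(T+2+\delta)+o(1))\leq q_0^n\,h(T+2+\delta/2)$. Together with
\eqref{eq_psibar}, this contradicts lemma \ref{lem_wall}.

None of the three equalities is possible, so \eqref{eq_boot} holds at all times.
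\end{proof}

\begin{proof}[Proof of lemma \ref{lem_timer}]
Since $t$ is good, a given site is updated during $[0,t]$ with probability at most
$\gamma'=\gamma+3q_0^n$. The $n$ sites of $M'_e$ lie in distinct cones, so
\[
 (q_0-\gamma')^n\leq\P(B_t)\leq\P(B_t^+)\leq(q_0+\gamma')^n .
\]
By \eqref{eq_gamma} we have $n\gamma'=o(1)$, which proves the first statement.

Let $\xi$ be the coin of the last ring of $e$ in $[0,t]$ at which $\Phi_e\geq\theta_2$, and let
$\xi=\eta_e(0)$ if there is no such ring. Given the trajectories in the cones, $\xi=0$ with
probability $h(\tau(t))$. Furthermore, $\tau(t)$ and $B_t$ depend on different cones. Hence
\[
 \P(B_t\cap\{\xi=0\})=\P(B_t)\,\E h(\tau(t)).
\]
It remains to see that $\varphi_e(t)$ differs from the indicator of $B_t\cap\{\xi=0\}$ with
probability $q_0^n\,o(1)$.

Outside $B_t^+$ both vanish, and $\P(B_t^+\setminus B_t)=q_0^n\,o(1)$. On $B_t$, rule (R2) applies to
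$e$ exactly when $\Phi_e\geq\theta_2$, so $\eta_e(t)=\xi$ unless (R1) or (R3) applies to $e$ at some
time in $[0,t]$. If this happens before $t_*$, then one of the frames containing $e$ is primed, or
$M''_e$ is entirely active. That event has probability $o(1)$, and it is independent of $B_t$
because it depends only on the initial states and clocks in $C_1,\dots,C_m$. If $t>t_*$, the
probability that it happens during $[t_*,t]$ is at most $(N+1)k^{-1/2}=q_0^n\,o(1)$ by
\eqref{eq_late}.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_early}]
Since $\tau(t)\leq t$ and $h$ is decreasing, lemma \ref{lem_timer} gives
$\E\varphi_e(t)\geq q_0^n(h(t)+o(1))$ for $t\leq t_*$. Thus $\E\varphi_e(t)\geq\theta_2+cq_0^n$ for
$t\leq t_*$, and $\E\varphi_e(t)\geq\theta_1+cq_0^n$ for $t\leq T+1/2$. By \eqref{eq_lln},
\begin{equation}\label{eq_on}
 \P(\Phi_e(t)<\theta_2)=O(1/k)\ \text{ for }t\leq t_*,\qquad
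 \P(\Phi_e(t)<\theta_1)=O(1/k)\ \text{ for }t\leq T+\tfrac12 .
\end{equation}
Integrating the first bound in time gives $\E(t_*-\tau(t_*))=O(1/k)$, and the value of
$\E\varphi_e(t_*)$ then follows from lemma \ref{lem_timer}.

We turn to $\psi_e(t_*)$. Let $\sigma$ be the Lebesgue measure of the set of times in $[0,t_*]$ at
which $\Phi_e\geq\theta_1$. Let $\mathcal G$ be the event that the following four conditions hold.
\begin{itemize}
\item[(a)] $\sigma\geq T$.
\item[(b)] At most $\sqrt m$ sites of $M_e$ are updated during $[0,t_*]$.
\item[(c)] Among the other frames that meet the frame of $e$, at most $\sqrt m$ are primed.
\item[(d)] For each site $x$ of the frame of $e$, neither $M'_x$ nor $M''_x$ is entirely active.
\end{itemize}
Condition (a) fails with probability $O(1/k)$, by the second bound in \eqref{eq_on} and Markov's
inequality. Condition (b) fails with probability at most $2^m\gamma^{\sqrt m}$, because the sites
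of $M_e$ lie in distinct cones. For (c), the frames concerned are those of at most $N^2$ elements
$y\in A$. The sets $M_y$, $y\in A$, are pairwise disjoint, so these frames are primed
independently, and (c) fails with probability at most $(N^2e^{-cm})^{\sqrt m}$. Finally, (d) fails
with probability at most $2N\rho^n$. Altogether,
\[
 \P(\mathcal G^c)\leq e^{-cm^{3/2}}+O(1/k).
\]

Now condition on the initial states, clocks and coins in all the cones. They determine $\sigma$,
the event $\mathcal G$ and the trajectory in $M_e$. Suppose that $\mathcal G$ holds and that
$\eta(t_*)=0$ on $M_e$, which is necessary for $\psi_e(t_*)=1$. By (b), $M_e$ contains at most
$\sqrt m$ ones throughout $[0,t_*]$. Two frames share at most one site, so by (c) at least
$L-\sqrt m$ copies of $V$ in the frame of $e$ meet no other primed frame. By (d), before $t_*$ the
sites of these copies can only be updated through (R1) used in the frame of $e$. Consequently,
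these copies evolve as independent pumps started from $\mu_{q_0}$, which run when
$\Phi_e\geq\theta_1$ and are paused otherwise. At time $t_*$ each has run for a time $\sigma\geq T$.
By lemma \ref{lem_pump}, the conditional probability that $\psi_e(t_*)=1$ is at most
$q_1^{L-\sqrt m}$.

The choice of $\lambda$ gives $q_1^L\leq2^{-m}q^{m+L}$. Hence
\[
 \E\psi_e(t_*)\leq q_1^{-\sqrt m}\,2^{-m}q^{m+L}+e^{-cm^{3/2}}+O(1/k)\leq\theta_3/4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_wall}]
We first recall why, almost surely,
\begin{equation}\label{eq_reverse}
 \text{every zero of $\eta(0)$ is a zero of $[\eta(t)]$.}
\end{equation}
Call a site \emph{lost} if it is at zero at some time in $[0,t]$ but is at one in $[\eta(t)]$. A
lost site $x$ has a last time $u_x\leq t$ at which it goes from 0 to 1. At that time some set $xX$
with $X\in\U$ is at zero. This set is not entirely at zero in $[\eta(t)]$, since otherwise $x$ would
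be at zero in $[\eta(t)]$ too. So it contains a lost site $y$, and $u_y>u_x$. Thus a lost site $x$
gives rise to an infinite sequence of rings at increasing times in $[0,t]$, each at a site on which
the constraint of the previous one depends. If constraints depend on $D$ sites, the expected number
of such sequences of $r+1$ rings starting at $x$ is at most $D^rt^{r+1}/(r+1)!$, which tends to 0.
This proves \eqref{eq_reverse}.

Suppose now that $t$ satisfies the two inequalities of the lemma. The first one implies
$\E\varphi_e(t)\leq\theta_2-cq_0^n$. Let $\zeta^r$ be the configuration obtained from $\eta(t)$ by
$r$ steps of bootstrap percolation, and let $p_r=\P(\zeta^r_e\neq\eta_e(t))$. We show by induction
that $p_r\leq k^{-1/2}$ for all $r$.

\emph{Case $r=0$.} We have $p_0=0$.

\emph{Induction.} If $p_r\leq k^{-1/2}$, then
\begin{equation}\label{eq_zeta}
\begin{split}
 \E\varphi_e(\zeta^r)&\leq\E\varphi_e(t)+(n+1)k^{-1/2}\leq\theta_2-cq_0^n,\\
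 \E\psi_e(\zeta^r)&\leq\E\psi_e(t)+(m+L)k^{-1/2}\leq3\theta_3/4,
\end{split}
\end{equation}
with $c$ independent of $r$. The restriction of $\zeta^r$ to $S$ is a function of the restriction
of $\eta(t)$ to $S$, so \eqref{eq_lln} applies and gives
\[
 \P\big(\Phi_e(\zeta^r)\geq\theta_2\text{ or }\Psi_e(\zeta^r)\geq\theta_3\big)=O(1/k),
\]
uniformly in $r$. If $\zeta^{r+1}_e\neq\eta_e(t)$, then $c_e(\zeta^r)=1$ by monotonicity. As
$\theta_1>\theta_2$, this requires a translate of the last event to occur at one of $N+1$ given
sites. Hence $p_{r+1}=O(1/k)\leq k^{-1/2}$, which completes the induction.

Letting $r\to\infty$ in \eqref{eq_zeta} yields $\E\varphi_e([\eta(t)])\leq\theta_2$. On the other
hand, \eqref{eq_reverse} yields $\E\varphi_e([\eta(t)])\geq\E\varphi_e(0)=q_0^nh(0)>\theta_2$. This
is a contradiction.
\end{proof}

\section{The spectral gap}\label{sec_gap}

We now prove part (i) of theorem \ref{thm_main}, using only the rule (R3). We keep the value of $m$
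and increase $k$ if necessary, which does not affect part (ii). Define $q_-<q$ by
$q_-^{m+L}=3\theta_3/2$, fix $q'\in[q_-,1)$ and write $\mu=\mu_{q'}$. For $x\in G$, let $E_x$ be the
event that
\begin{itemize}
\item $\Psi_{xb_1^j}\geq\theta_3$ for all $j\in\{0,\dots,k\}$, and
\item $\eta=0$ on $M''_{xb_1^j}$ for some $j\in\{0,\dots,k\}$.
\end{itemize}
This event depends only on the sites of $xW$, for a set $W\subset C_1\cup\dots\cup C_K$ with
$|W|\leq(k+1)(k(m+L)+n)$. Under $\mu$, each $\Psi_y$ is an average of $k$ independent indicators
with mean at least $3\theta_3/2$. By Hoeffding's inequality,
\[
 \mu(E_x^c)\leq(k+1)e^{-\theta_3^2k/2}+(1-q_-^n)^{\lfloor k/n\rfloor}.
\]
Thus for $k$ large enough, independently of $q'$,
\begin{equation}\label{eq_small}
 (|W|+1)\,\mu(E_x^c)\leq1/4 .
\end{equation}

The next lemma is the constrained Poincar\'e inequality of Martinelli and Toninelli \cite{MT19},
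transposed to our setting.

\begin{lemma}\label{lem_poincare}
Every function $f$ of finitely many sites satisfies
$\Var_\mu(f)\leq4\sum_{x\in G}\mu(\one_{E_x}\Var_x(f))$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm_main}(i)]
Let $\eta\in E_x$, and let $j\leq k$ be the smallest index such that $\eta=0$ on $M''_{xb_1^j}$. Put
the sites $xb_1^j,xb_1^{j-1},\dots,xb_1$ at zero in this order, flip $x$, and then restore
$xb_1,\dots,xb_1^j$ to their original states in this order. Each of these moves is allowed by (R3).
Indeed, when a site $y$ is changed, $M''_y$ is at zero. Moreover $\Psi_y$ is monotone and does not
depend on $\eta_x$, so it is still at least $\theta_3$.

This legal path has at most $2k+1$ steps and modifies only the sites $xb_1^i$ with $0\leq i\leq k$.
A given configuration therefore lies on the paths of at most $2^{k+1}$ configurations $\eta$, and
its weight under $\mu$ differs from theirs by a bounded factor. By the Cauchy--Schwarz inequality
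there is $C=C(q',k)$ such that
\[
 \mu\big(\one_{E_x}\Var_x(f)\big)\leq C\sum_{i=0}^k\mu\big(c_{xb_1^i}\Var_{xb_1^i}(f)\big).
\]
We conclude by summing over $x$ and applying lemma \ref{lem_poincare}.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_poincare}]
The union of the cones is stable under multiplication and does not contain $e$. Hence we define a
strict partial order on $G$ by declaring $x<y$ when $x^{-1}y$ belongs to a cone. Let $\Lambda$ be
the finite set of sites on which $f$ depends, and extend this order to a total order on
$\Lambda\cup\Lambda W$. For $x\in\Lambda$, all the sites of $xW$ are larger than $x$.

Let $f=\sum_{U\subset\Lambda}f_U$ be the orthogonal Fourier--Walsh decomposition of $f$ in
$L^2(\mu)$. For $x\in\Lambda$ set $\Delta_x=\sum_{U:\,\max U=x}\|f_U\|^2$, and for $x\notin\Lambda$
set $\Delta_x=0$. Then $\Var_\mu(f)=\sum_x\Delta_x$.

Fix $x\in\Lambda$. We write $\mu_J$ for the average over the sites of a set $J$. Let $J$ be the set
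of the sites of $\Lambda\cup\Lambda W$ that are larger than $x$, let $R=J\setminus xW$, and let
$g=f-\mu_{\{x\}}f$. Since $E_x$ does not depend on the sites of $R$,
\[
 \Delta_x=\|\mu_Jg\|^2\leq2\|\mu_J(\one_{E_x}g)\|^2+2\|\mu_J(\one_{E_x^c}\,\mu_Rg)\|^2
 \leq2\mu\big(\one_{E_x}\Var_x(f)\big)+2\mu(E_x^c)\,\|\mu_Rg\|^2 .
\]
In the last step we used the Cauchy--Schwarz inequality and the fact that $E_x$ depends only on
sites of $J$. Now $\|\mu_Rg\|^2$ is the sum of the $\|f_U\|^2$ over the sets $U$ that contain $x$ and
avoid $R$. The maximum of such a set belongs to $\{x\}\cup xW$, so
$\|\mu_Rg\|^2\leq\sum_{y\in\{x\}\cup xW}\Delta_y$. Each $y$ belongs to $\{x\}\cup xW$ for at most
$|W|+1$ sites $x$. Summing over $x$ and using \eqref{eq_small}, we obtain
\[
 \Var_\mu(f)\leq2\sum_{x}\mu\big(\one_{E_x}\Var_x(f)\big)+\tfrac12\Var_\mu(f),
\]
which is the result.
\end{proof}

\section*{Appendix: proof of lemma \ref{lem_groups}}

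In each case we choose $a$ and the $b_i$ so that the index $i$ can be read from any element of
$Ab_iS$.

In the free group on $a$ and $g$, take $b_i=g^iag^{-i}$. The elements $a,b_1,\dots,b_K$ freely
generate a free subgroup. An element of $Ab_iS$ is a word in $a^{\pm1},b_1,\dots,b_K$, in which no
letter $b_j$ can cancel because no $b_j^{-1}$ occurs. The first such letter in its reduced form is
therefore $b_i$.

In $\Z\wr\Z$, an element consists of a finitely supported family of integer lamps indexed by $\Z$
and of the position of a walker. Let $a$ add 1 to the lamp at the position of the walker, let $g$
move the walker one step to the right, and take $b_i=ga^ig$. After an element of $Ab_i$, lamp 1 has
value $i$ and the walker is at 2. Multiplying on the right by elements of $S$ never moves the
walker to the left, so lamp 1 has value $i$ in every element of $Ab_iS$.

In $\Gamma\times\Z$, let $a$ generate the second factor, let $u,v$ generate a free semigroup in
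$\Gamma$, and take $b_i=(u^iv,0)$. The first coordinate of an element of $Ab_iS$ is a word in $u$ and
$v$ that begins with $u^iv$, and this determines $i$.

\end{document}
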